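# The exact sample complexity of sign recovery by the Lasso at every signal-to-noise ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $y=Ax_0+w$, where $A$ is an $n\times p$ Gaussian matrix with entries of variance $1/n$, $w$ is a fixed noise vector, and the nonzero entries of $x_0$ have magnitudes $T_1\le\dots\le T_k$. We prove that recovery of the signed support by the Lasso has the sharp threshold

$$n^*=2k\log(p-k)+2\|w\|_2^2\,\max_{i\le k}\frac{\big(\sqrt{\log(p-k)}+\sqrt{\log i}\big)^2}{T_i^2}.$$

Above it, an explicit penalty succeeds. Below it, the whole regularization path fails. The same threshold holds for sub-Gaussian matrices when the noise is not concentrated on a few coordinates. In the theorem of Dossal, Chabanol, Peyré and Fadili, we replace the amplitude constant $5.5$ by the optimal constant $2$. For Gaussian matrices we also compute the success probability inside the critical window.

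## 1. The problem and previous results

The vectors $x_0\in\mathbb R^p$ and $w\in\mathbb R^n$ are deterministic. Random noise independent of $A$ is covered by conditioning. Let $I$ be the support of $x_0$, and put

$$k=|I|\ge1,\qquad N=p-k\ge 2,\qquad \varepsilon=\|w\|,$$

where $\|\cdot\|$ is the Euclidean or operator norm. The Lasso with penalty $\gamma>0$ is

$$\min_x\ \tfrac12\|y-Ax\|^2+\gamma\|x\|_1 .$$

Let $\bar\Gamma$ be the random set of $\gamma>0$ for which some minimizer has the sign vector of $x_0$, zeros included. Let $\Gamma\subset\bar\Gamma$ be the subset on which the minimizer is also unique. Limits are taken along sequences of problems, and "w.h.p." means with probability tending to one.

To my knowledge, the best previous results are the following, stated in our normalization.

* **Dossal, Chabanol, Peyré and Fadili [1, Theorem 1].** Let $A$ be Gaussian, $\|w\|\le\bar\varepsilon$, $0<\alpha,\beta<1$, and
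$$k\le\frac{\alpha\beta n}{2\log p},\qquad \gamma_0=\frac{\bar\varepsilon}{\sqrt{1-\alpha}}\sqrt{\frac{2\log p}{n}}>0. \tag{1}$$
If $T_1\ge5.5\gamma_0$, then $\gamma_0\in\Gamma$ w.h.p. Optimizing $\alpha,\beta$ gives the sufficient sample size $2k\log p+60.5(\varepsilon/T_1)^2\log p$, to leading order. Their experiments suggest that $T_1\ge2\gamma_0$ is enough.

* **Wainwright [2].** For Gaussian matrices, Gaussian noise and a deterministic penalty, he obtains the sharp condition $n>2(k+\varepsilon^2/\gamma^2)\log N$, provided the amplitudes are large enough. This gives the threshold $2k\log N$ at high signal-to-noise ratio (SNR). His amplitude condition has an unspecified constant. The threshold was extended to sparsified Gaussian matrices in [3] and to heteroscedastic noise in [4].

* **Fletcher, Rangan and Goyal [5].** Even maximum likelihood needs about $2(\varepsilon/T_1)^2\log N$ measurements. Their summary table lists the necessary and sufficient condition for the Lasso at finite SNR as unknown.

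* **Genovese, Jin and Wasserman [6].** They find an exact-recovery boundary with the factor $(\sqrt{\log p}+\sqrt{\log k})^2$. In their regime $n/k$ grows like a power of $p$, so the term $2k\log N$ is negligible.

This paper closes the gap between these necessary and sufficient conditions for signed recovery, at every SNR and for every amplitude profile.

## 2. Results

### 2.1 The threshold

Suppose the entries $\xi$ of $\sqrt nA$ are independent, with mean $0$ and variance $1$. Suppose also that $\mathbb Ee^{t\xi}\le e^{K^2t^2/2}$ for all real $t$, with $K$ fixed. We consider two settings.

* **(G)** The entries are Gaussian and $w$ is arbitrary.
* **(S)** The entries are general, $L:=\lceil\log p\rceil=o(n)$, and the $L$ largest coordinates of $w$ in magnitude have Euclidean norm $o(1)\|w\|$.

When $\log p=o(n)$, the noise condition in (S) holds for $w=0$. It also holds in probability for any multiple of an i.i.d. vector with a fixed law of finite variance.

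Define

$$\ell=\sqrt{2\log N},\qquad b_i=\sqrt{2\log i},\qquad B=\max_{i\le k}\frac{\ell+b_i}{T_i},\qquad n^*=k\ell^2+\varepsilon^2B^2 .$$

For $c>0$, define

$$\tau(\gamma)=\sqrt{\frac{\varepsilon^2+k\gamma^2}{n}},\qquad 
\Gamma_c=\Big\{\gamma>0:\ \gamma\ge c\,\ell\,\tau(\gamma),\ \ T_i\ge c\big(\gamma+b_i\tau(\gamma)\big)\ \text{for all }i\Big\}.$$

**Theorem 1.** *Let $n,N\to\infty$ and assume (G) or (S). For every fixed $c>1$, w.h.p.*

$$\Gamma_c\subset\Gamma\subset\bar\Gamma\subset\Gamma_{1/c}. \tag{2}$$

*Consequently, for every fixed $\eta>0$:*

*(a) If $n\ge(1+\eta)n^*$, then w.h.p. $(1+\eta)^{-1/4}\ell/B\in\Gamma$.*

*(b) If $n\le(1-\eta)n^*$, then w.h.p. $\bar\Gamma=\emptyset$.*

*If $K=1$, as for random sign matrices, the first inclusion in (2) and statement (a) hold for every $w$, without (S).*

No relation between $k$ and $p$ is assumed. Part (b) excludes even penalties chosen with knowledge of $A$, $w$ and $x_0$. For equal amplitudes $T$,

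$$n^*=2k\log N+2(\varepsilon/T)^2\big(\sqrt{\log N}+\sqrt{\log k}\big)^2 .$$

Thus the coefficient $60.5$ obtained from [1] becomes at most $8$. In the other direction, $n^*$ can be five times the larger of the necessary bounds $2k\log N$ and $2(\varepsilon/T)^2\log N$.

The square-root Lasso [7] reaches the threshold with no unknown parameter.

**Corollary 2.** *Assume (G), $N\to\infty$, $k\le p/2$, $w\ne0$, and $n\ge(1+\eta)n^*$ for a fixed $\eta>0$. Then w.h.p. the function $\|y-Ax\|+\sqrt{2\log p/n}\,\|x\|_1$ has a unique minimizer, and its sign vector is that of $x_0$.*

### 2.2 The optimal form of the theorem of [1]

**Theorem 3.** *Assume (G), $\|w\|\le\bar\varepsilon$ and (1).*

*(a) Let $0<\delta<1$ and suppose that $\kappa:=1-k/n-2\sqrt{\log(k/\delta)/n}>0$. If*

$$T_1\ge\frac{\gamma_0}{\kappa}\left(1+\sqrt{\frac{\log(k/\delta)}{\log p}}\right),$$

*then*

$$\mathbb P(\gamma_0\notin\Gamma)\le2\delta+\frac1{\sqrt{\pi\log p}}+\exp\!\Big(-\frac n4\big(1-\beta-\tfrac kn\big)_+^2\Big).$$

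*(b) Fix $\alpha,\beta$ and let $p\ge n\to\infty$. If $T_1\ge2\gamma_0$, then $\gamma_0\in\Gamma$ w.h.p. No constant smaller than $2$ has this property for all $\alpha,\beta$, even if the conclusion is weakened to $\bar\Gamma\neq\emptyset$.*

### 2.3 The critical window

Now let the rows of $\sqrt nA$ be i.i.d. $\mathcal N(0,\Sigma)$, for any positive definite $\Sigma$. Put

$$s=\operatorname{sign}(x_{0,I}),\quad \Omega=(\Sigma_{II})^{-1},\quad \nu=s^\top\Omega s,\quad \rho=\Sigma_{I^cI}\Omega s,\quad \omega=\max_i\frac{|(\Omega s)_i|}{\sqrt{\Omega_{ii}}}.$$

For a penalty $\gamma>0$, put

$$\theta=\frac{n\gamma}{n-k},\qquad\sigma^2=\frac{\varepsilon^2+\nu\theta^2}{n-k},\qquad\mu=\frac\theta\sigma .$$

Let $Y\sim\mathcal N(0,\Omega)$ and $Y'\sim\mathcal N(0,\Sigma_{I^cI^c}-\Sigma_{I^cI}\Omega\Sigma_{II^c})$. Write $\Phi$ for the standard normal distribution function, and $\bar\Phi=1-\Phi$.

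**Theorem 4.** *Suppose that $k\le n/2$ and $\log^2p=o(n)$.*

*(a) If $\gamma$ is deterministic and $\mu^2\omega^2\log(2k)=o(n)$, then*

$$\mathbb P(\gamma\in\Gamma)=\mathbb P\big(\|\mu\rho+Y'\|_\infty<\mu\big)\ \mathbb P\big(\operatorname{sign}(x_{0,I}-\theta\Omega s+\sigma Y)=s\big)+o(1).$$

*(b) Suppose that $\Sigma=\mathrm{Id}$, $\varepsilon>0$, $k\le N\to\infty$ and $\limsup k\ell^2/n<1$. Let $Z_1,\dots,Z_p$ be independent standard normal variables and $M=\max_{j>k}|Z_j|$. Then*

$$\mathbb P(\Gamma\ne\emptyset)=\mathbb P\left(k(1+M^2)+\varepsilon^2\max_{i\le k}\frac{(M+Z_i)_+^2}{T_i^2}<n\right)+o(1). \tag{3}$$

For $\Sigma=\mathrm{Id}$, the product in (a) equals

$$(2\Phi(\mu)-1)^N\prod_{i\le k}\Phi(T_i/\sigma-\mu).$$

In that case $\omega=1$ and $\mu^2\le n/k$, so the hypothesis in (a) holds for every $\gamma$ once $k\to\infty$.

For equal amplitudes $T$ and $k\to\infty$, formula (3) gives the shape of the window. Put $R=\varepsilon^2/T^2$, and define $\lambda_1,\lambda_2$ by $2N\bar\Phi(\lambda_1)=k\bar\Phi(\lambda_2)=1$. The variables $G_1=\lambda_1(M-\lambda_1)$ and $G_2=\lambda_2(\max_{i\le k}Z_i-\lambda_2)$ converge in law to independent standard Gumbel variables. Expanding the squares, the random threshold in (3) equals

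$$k(1+\lambda_1^2)+R(\lambda_1+\lambda_2)^2+2kG_1+2R(\lambda_1+\lambda_2)\Big(\frac{G_1}{\lambda_1}+\frac{G_2}{\lambda_2}\Big)+o_P(k+R).$$

**Scope and credit.** The converse concerns signed recovery by the Lasso and is not a bound for all decoders. Theorem 4(b) does not cover the boundary case $k\ell^2/n\to1$. The optimality conditions below are those of Fuchs [8], also used in [1,2]. Leaving out one column is a standard device in the analysis of the debiased Lasso, for example in [9]. The definitions of $\theta$ and $\sigma$ are analogous to the state-evolution equations of [10,11].

## 3. Preliminaries

### 3.1 Standard facts

**(F1)** [12, Theorem 3.2.12] Let $G$ be an $n\times q$ standard Gaussian matrix with $q\le n$, and let $x\ne0$ be independent of $G$. Then $\|x\|^2/\big(x^\top(G^\top G)^{-1}x\big)$ is $\chi^2_{n-q+1}$ and is independent of $x$.

**(F2)** [13, Lemma 1] For $t\ge0$, $\mathbb P(\chi_q^2\le q-2\sqrt{qt})\le e^{-t}$.

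**(F3)** [14, Theorem 4.6.1] For the matrices of Section 2.1, if $k=o(n)$ then $\|A_I^\top A_I-\mathrm{Id}\|=o_P(1)$.

**(F4)** (Nazarov's inequality [15]) Let $X\in\mathbb R^d$ be a centered Gaussian vector with unit variances. For $x\in\mathbb R^d$ and $\delta>0$,
$$\mathbb P(X\le x+\delta\mathbf 1)-\mathbb P(X\le x)\le\delta(\sqrt{2\log d}+2).$$

### 3.2 Optimality conditions

Our hypotheses are preserved by permuting columns and changing their signs. We therefore assume that $I=\{1,\dots,k\}$ and $x_{0,i}=T_i$.

Let $a_j$ be the columns of $A$, and put $\xi_j=\sqrt n\,a_j$. For $S\subset I$, let $P_S$ be the orthogonal projection onto the range of $A_S$, and put

$$d_S=(A_S^\top)^+\mathbf 1,\qquad u_S(\gamma)=(\mathrm{Id}-P_S)w+\gamma d_S .$$

Here $+$ denotes the pseudoinverse, and $P_\emptyset=0$, $d_\emptyset=0$. These objects depend only on the columns in $S$. The subscript $-i$ stands for $I\setminus\{i\}$.

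A vector $x$ with the signs of $x_0$ is a minimizer exactly when its residual $u=y-Ax$ satisfies

$$A_I^\top u=\gamma\mathbf 1,\qquad\max_{j\notin I}|\langle a_j,u\rangle|\le\gamma. \tag{4}$$

Since $u-w$ lies in the range of $A_I$, this forces $u=u_I(\gamma)$.

Suppose $W=A_I^\top A_I$ is invertible. The only candidate is then $x_I=x_{0,I}+h(\gamma)$, where $h(\gamma)=W^{-1}(A_I^\top w-\gamma\mathbf 1)$. Consider the conditions

$$\text{(P)}\quad T_i+h_i(\gamma)>0\ \ (i\in I),\qquad\qquad\text{(D)}\quad|\langle a_j,u_I(\gamma)\rangle|<\gamma\ \ (j\notin I).$$

We have $\gamma\in\bar\Gamma$ if and only if (P) and the non-strict form of (D) hold. Moreover, (P) and (D) imply $\gamma\in\Gamma$. Indeed, all minimizers have the same residual, (D) forces them to vanish off $I$, and $A_I$ is injective. Each of (P) and (D) defines a convex set of values of $\gamma$.

From $A_I^\top d_I=\mathbf 1$ we get $d_S=P_Sd_I$. Hence

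$$\|u_S(\gamma)\|^2\le\varepsilon^2+\gamma^2\|d_I\|^2\qquad(S\subset I). \tag{5}$$

Also $P_{-i}u_I=\gamma d_{-i}$ and $u_I=w-A_Ih$. Therefore $u_I=u_{-i}-h_i(\mathrm{Id}-P_{-i})a_i$. Taking the inner product with $a_i$ gives

$$D_i\,h_i(\gamma)=\langle a_i,u_{-i}(\gamma)\rangle-\gamma,\qquad D_i:=\|(\mathrm{Id}-P_{-i})a_i\|^2=\frac1{(W^{-1})_{ii}} . \tag{6}$$

### 3.3 Proof of Theorem 3(a)

By (F1), each of $nk/\|d_I\|^2$ and $nD_i$ is $\chi^2_{n-k+1}$. By (F2), outside an event of probability at most $\delta+\exp(-\frac n4(1-\beta-k/n)_+^2)$,

$$\|d_I\|^2\le k/\beta\qquad\text{and}\qquad\min_iD_i\ge\kappa .$$

In that case, (1) and (5) give

$$\frac{\|u_S(\gamma_0)\|^2}{n}\le\frac{\gamma_0^2}{2\log p}\qquad(S\subset I). \tag{7}$$

For a given $S$, inequality (7) depends only on $A_S$. Given $A_S$, the variable $\langle a_j,u_S\rangle$ with $j\notin S$ is $\mathcal N(0,\|u_S\|^2/n)$.

Taking $S=I$, failure of (D) contributes at most $2p\,\bar\Phi(\sqrt{2\log p})\le(\pi\log p)^{-1/2}$. By (6), failure of (P) at $i$ requires

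$$\langle a_i,u_{-i}\rangle\le\gamma_0-\kappa T_1\le-\gamma_0\sqrt{\log(k/\delta)/\log p}.$$

Taking $S=I\setminus\{i\}$ and summing over $i$, these events contribute at most $k\bar\Phi(\sqrt{2\log(k/\delta)})\le\delta$. ∎

## 4. Three lemmas

In setting (S), let $\|v\|_*$ be the Euclidean norm of the $L$ largest coordinates of $v$ in magnitude. In setting (G), put $\|v\|_*=0$. In both cases $\|\cdot\|_*$ is a seminorm bounded by $\|\cdot\|$.

The first lemma combines Cramér's exponential tilting with a splitting of the coefficients as in [16].

**Lemma 5.** *There are $C,\delta_0>0$, depending only on $K$, with the following property. Let $\xi$ be a column of $\sqrt nA$, and let $\|v\|\le1$, $\|v\|_*\le\delta\le\delta_0$ and $0\le t\le3\sqrt L$.*

*(i) $\mathbb P(\langle\xi,v\rangle\ge t)\le\exp(-(1-C\delta)t^2/2)$.*

*(ii) If $\|v\|=1$ and $P_V$ is the orthogonal projection onto a subspace $V$ of dimension at most $2$, then*

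$$\mathbb P\big(\|P_V(\xi-tv)\|\le4+C\delta t\big)\ge\tfrac12\exp\big(-(1+C\delta)t^2/2-4t\big).$$

*Proof.* In setting (S), obtain $v'$ from $v$ by setting its $L$ largest coordinates to zero. Then $\|v-v'\|\le\delta$ and $\|v'\|_\infty\le\delta/\sqrt L$, so $|tv_r'|\le3\delta$.

Let $\psi_r$ be the logarithmic moment generating function of the $r$th coordinate of $\xi$. Its third derivative is bounded on $[-1,1]$ in terms of $K$. Hence

$$\psi_r(tv'_r)=(1+O(\delta))\frac{(tv_r')^2}{2},\qquad\psi_r'(tv_r')=(1+O(\delta))\,tv_r',\qquad\psi_r''(tv_r')=1+O(\delta).$$

In setting (G), take $v'=v$. These relations then hold with no error term.

(i) Use the sub-Gaussian bound on the removed coordinates. This gives
$$\log\mathbb Ee^{t\langle\xi,v\rangle}\le(1+O(\delta)+K^2\delta^2)\,t^2/2,$$
and Markov's inequality finishes the proof.

(ii) Define $\mathbb Q$ by $d\mathbb Q/d\mathbb P=\exp\big(t\langle\xi,v'\rangle-\sum_r\psi_r(tv_r')\big)$. Under $\mathbb Q$ the coordinates are independent, their variances are at most $2$, and their mean $\bar\xi$ satisfies $\|\bar\xi-tv\|=O(\delta t)$.

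Let $V'=V+\mathbb Rv'$. Then $\mathbb E_{\mathbb Q}\|P_{V'}(\xi-\bar\xi)\|^2\le6$, so the event $E=\{\|P_{V'}(\xi-\bar\xi)\|\le4\}$ has $\mathbb Q(E)\ge1/2$. On $E$,

$$\|P_V(\xi-tv)\|\le4+O(\delta t),\qquad\log\frac{d\mathbb Q}{d\mathbb P}\le(1+O(\delta))\frac{t^2}2+4t .$$

The second inequality gives the required lower bound on $\mathbb P(E)$. ∎

The residuals $u_I(\gamma)$ for all $\gamma$ lie in one plane. The next lemma is uniform over a plane, which lets us treat the whole path at once.

**Lemma 6.** *Let $J$ be a deterministic set of $m\to\infty$ column indices. Let $V$ be a random subspace of dimension at most $2$, independent of $(\xi_j)_{j\in J}$, with $\sup\{\|v\|_*:v\in V,\ \|v\|=1\}=o_P(1)$. For each fixed $\eta\in(0,1)$, w.h.p.*

$$\max_{j\in J}\langle\xi_j,v\rangle\ge(1-\eta)\sqrt{2\log m}\,\|v\|\qquad\text{for all }v\in V.$$

*Proof.* Choose a deterministic $\delta\to0$ that bounds the supremum w.h.p., and condition on such a $V$. Choose a finite set of unit vectors $v_0\in V$ such that every unit $v\in V$ has $\langle v,v_0\rangle\ge1-\eta/3$ for some $v_0$. Its size can be bounded in terms of $\eta$ alone.

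Put $t=(1-\eta/3)\sqrt{2\log m}$. For each $v_0$, the events $\|P_V(\xi_j-tv_0)\|\le4+C\delta t$, $j\in J$, are independent. By Lemma 5(ii), each has probability at least $m^{-(1-\eta/3)^2-o(1)}$. So w.h.p., for every $v_0$, one of them occurs. For the corresponding $j$ and $v$,
$$\langle\xi_j,v\rangle\ge t\,(1-\eta/3-o(1))\ge(1-\eta)\sqrt{2\log m}.\qquad∎$$

Write $w=\varepsilon\hat w$ with $\|\hat w\|=1$, taking $\hat w=\mathbf 1/\sqrt n$ if $w=0$. Then $\|\hat w\|_*=o(1)$. For $S\subset I$, put $f_S=A_S\mathbf 1/\sqrt k$.

**Lemma 7.** *(i) If $S\subset I$ is deterministic and $|S|/k\to1$, then*
$$\|f_S\|=1+o_P(1),\qquad\langle\hat w,f_S\rangle=o_P(1),\qquad\|f_S\|_*=o_P(1).$$
*Moreover, $\max_{i\in I}\|a_i\|_*=o_P(\sqrt k)$.*

*(ii) If $k=o(n)$, then $W$ is invertible w.h.p., $\max_i|D_i-1|=o_P(1)$, and*

$$\max_{S\subset I}\Big(\|P_S\hat w\|+\big\|d_S/\sqrt k-f_S\big\|\Big)=o_P(1).$$

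*The assertions not involving $\|\cdot\|_*$ require neither (G) nor (S).*

*Proof.* (i) The coordinates of $\sqrt nf_S$ are independent and centered. They have variance $|S|/k$ and bounded fourth moments. Chebyshev's inequality gives the first two claims. In setting (S), the bound $\|v\|_*^4\le L\sum_rv_r^4$ gives $\mathbb E\|f_S\|_*^4=O(L/n)$ and $\mathbb E\max_i\|a_i\|_*^4=O(kL/n)$. This proves the other two claims.

(ii) By (F3), $\|W-\mathrm{Id}\|=o_P(1)$, which gives the first two claims. The same bound holds simultaneously for all principal submatrices $W_S$. Hence
$$d_S/\sqrt k-f_S=A_S(W_S^{-1}-\mathrm{Id})\mathbf 1/\sqrt k$$
is $o_P(1)$ uniformly in $S$. Finally, $\|P_S\hat w\|^2\le\|P_I\hat w\|^2\le\|W^{-1}\|\,\|A_I^\top\hat w\|^2$, and $\mathbb E\|A_I^\top\hat w\|^2=k/n$. ∎

## 5. Proof of Theorem 1

### 5.1 The inclusion $\Gamma_c\subset\Gamma$

We may assume that $c\le2$ and $\Gamma_c\ne\emptyset$. Then $k/n\le\ell^{-2}\to0$. Fix a deterministic $\gamma\in\Gamma_c$ and write $\tau=\tau(\gamma)$.

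We use (5), Lemma 7 and the identity $f_{-i}=f_I-a_i/\sqrt k$. They give a deterministic $\delta\to0$ such that w.h.p. $\min_iD_i\ge1-\delta$ and all the vectors

$$v=\frac{u_S(\gamma')}{(1+\delta)\sqrt n\,\tau},\qquad S\in\{I\}\cup\{I\setminus\{i\}:i\in I\},\quad\gamma'\in\{0,\gamma\},$$

satisfy $\|v\|\le1$ and $\|v\|_*\le\delta$. Call a vector with these two properties *good*.

Whether $v$ is good depends only on $A_S$. For $j\notin S$ and $0\le t\le3\sqrt L$, Lemma 5(i), applied conditionally on $A_S$, gives

$$\mathbb P\big(v\text{ is good},\ |\langle a_j,u_S(\gamma')\rangle|\ge t\tau\big)\le2\exp\big(-(1-o(1))t^2/2\big), \tag{8}$$

with a uniform $o(1)$. If $K=1$, bound (8) follows from $\|v\|\le1$ alone. In that case we drop the condition on $\|v\|_*$, and (S) is not needed.

Since $\gamma\ge c\ell\tau$, condition (D) fails at $\gamma$ with probability at most $o(1)+2N^{1-(1-o(1))c^2}=o(1)$.

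Put $c_1=(1+c)/2$. For large $n$, on the event $\min_iD_i\ge1-\delta$,

$$D_iT_i-\gamma'\ge c_1(\gamma+b_i\tau)-\gamma\ge t_i\tau,\qquad t_i:=(c_1-1)\ell+c_1b_i\le3\sqrt L .$$

By (6) and (8), condition (P) fails at $0$ or at $\gamma$ with probability at most

$$o(1)+4N^{-(1-o(1))(c_1-1)^2}\sum_{i\ge1}i^{-(1-o(1))c_1^2}=o(1).$$

By convexity, we have shown that

$$\text{w.h.p., (D) holds at }\gamma\text{ and (P) holds on }[0,\gamma]. \tag{9}$$

The functions $\gamma/\tau(\gamma)$ and $\gamma+b_i\tau(\gamma)$ are nondecreasing. If $\varepsilon>0$, then $\Gamma_c$ is a compact interval, and we apply (9) at both endpoints and use convexity. If $\varepsilon=0$, then $\Gamma_c$ has the form $(0,\gamma]$ and (D) does not depend on the penalty, so (9) suffices.

### 5.2 The inclusion $\bar\Gamma\subset\Gamma_{1/c}$

By passing to subsequences, it suffices to treat the cases $n=O(k)$ and $k=o(n)$.

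**Case 1: $n=O(k)$.** We show that w.h.p. $\bar\Gamma=\emptyset$. Here $W$ may be singular. Let
$$V=\operatorname{span}\{(\mathrm{Id}-P_I)w,\ d_I\},\qquad v=f_I/\|f_I\|,\qquad t=\ell/2.$$
The following three statements hold w.h.p.

1. $\frac12\le\|f_I\|\le2$ and $\|v\|_*\le\delta$ for a deterministic $\delta\to0$. This follows from Lemma 7(i).
2. $N^{-1}\sum_{j\notin I}\langle\xi_j,u\rangle^2\ge\|u\|^2/4$ for all $u\in V$. To see this, condition on $A_I$ and apply Chebyshev's inequality to the at most four entries of the empirical second-moment matrix on $V$.
3. Some $j\notin I$ satisfies $\|P_V(\xi_j-tv)\|\le4+C\delta t=o(t)$. Given $A_I$, these $N$ events are independent, and by Lemma 5(ii) each has probability at least $N^{-1/4-o(1)}$.

Suppose that $\gamma\in\bar\Gamma$, and let $u\in V$ be the residual. By (4) and statement 2, $\|u\|\le2\gamma\sqrt n$. By (4) and statement 1, $\langle v,u\rangle=\gamma\sqrt k/\|f_I\|\ge\gamma\sqrt k/2$. For the index in statement 3, we get

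$$\gamma\sqrt n\ge\langle\xi_j,u\rangle\ge t\gamma\big(\sqrt k/2-o(\sqrt n)\big).$$

This is impossible for large $n$, since $t\to\infty$ and $n=O(k)$.

**Case 2: $k=o(n)$.**

*The first inequality defining $\Gamma_{1/c}$.* By Lemma 7, the vectors $(\mathrm{Id}-P_I)\hat w$ and $d_I/\sqrt k$ are asymptotically orthonormal, and both have $\|\cdot\|_*=o_P(1)$. Hence $\|u_I(\gamma)\|=(1+o_P(1))\sqrt n\,\tau(\gamma)$ uniformly in $\gamma$, and Lemma 6 applies to their span with $J=I^c$. Together with (4), this shows that w.h.p.

$$\gamma\ge\ell\,\tau(\gamma)/c\qquad\text{for all }\gamma\in\bar\Gamma. \tag{10}$$

*The amplitude inequalities.* For each $i$, the set $\{\gamma>0:\ cT_i<\gamma+b_i\tau(\gamma)\}$ is a deterministic half-line extending to $+\infty$. Let $q$ be the index of the largest of these sets. It suffices to prove that w.h.p.

$$cT_q\ge\gamma+b_q\tau(\gamma)\qquad\text{for all }\gamma\in\bar\Gamma. \tag{11}$$

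By (P), (6) and Lemma 7(ii), uniformly over $\gamma\in\bar\Gamma$,

$$(1+o_P(1))\,T_q\ \ge\ \max_{i\le q}D_iT_i\ \ge\ \gamma+\max_{i\le q}\langle a_i,-u_{-i}(\gamma)\rangle. \tag{12}$$

After passing to a further subsequence, either $q$ is bounded or $q\to\infty$.

Suppose first that $q$ is bounded. The vectors $(\mathrm{Id}-P_{-q})\hat w$ and $d_{-q}/\sqrt k$ are independent of $a_q$ and have norm $O_P(1)$. Their inner products with $a_q$ are therefore $O_P(n^{-1/2})$. Hence
$$|\langle a_q,u_{-q}(\gamma)\rangle|+b_q\tau(\gamma)=O_P(1)\,\tau(\gamma)$$
uniformly in $\gamma$. By (10), this is $o_P(1)\gamma$ uniformly on $\bar\Gamma$. So (12) gives (11).

Suppose now that $q\to\infty$. Put $m=\lceil q/\log q\rceil$, so that $m=o(k)$ and $b_m/b_q\to1$. Let

$$S=\{m+1,\dots,k\},\qquad z(\gamma)=\varepsilon\hat w+\gamma\sqrt k\,f_S .$$

The span of $\hat w$ and $f_S$ is independent of $a_1,\dots,a_m$. By Lemmas 6 and 7(i), uniformly in $\gamma$,

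$$\max_{i\le m}\langle a_i,-z(\gamma)\rangle\ge(1-o_P(1))\,b_m\tau(\gamma). \tag{13}$$

For $i\le m$,

$$u_{-i}(\gamma)-z(\gamma)=-\varepsilon\,P_{-i}\hat w+\gamma\sqrt k\,\big(d_{-i}/\sqrt k-f_S\big).$$

The two vectors $P_{-i}\hat w$ and $d_{-i}/\sqrt k-f_S$ are independent of $a_i$ and do not depend on $\gamma$. Their norms are $o_P(1)$ uniformly in $i\le m$, by Lemma 7(ii) and the bound $\|f_{-i}-f_S\|\le\|A_I\|\sqrt{m/k}$.

Choose a deterministic $\delta\to0$ that bounds all these norms w.h.p. If $r$ is either vector, the sub-Gaussian tail bound gives

$$\mathbb P\big(\|r\|\le\delta,\ |\langle\xi_i,r\rangle|>2K\delta\sqrt{\log m}\big)\le2m^{-2}.$$

A union bound yields $\max_{i\le m}|\langle a_i,u_{-i}(\gamma)-z(\gamma)\rangle|=o_P(1)\,b_m\tau(\gamma)$, uniformly in $\gamma$. With (12) and (13), this proves (11), and hence (2).

### 5.3 Statements (a) and (b)

(a) Put $c=(1+\eta)^{1/4}$ and $\gamma=\ell/(cB)$. Then $\tau(\gamma)^2\le n^*/(nB^2)\le c^{-4}B^{-2}$. It follows that $c\ell\tau(\gamma)\le\gamma$ and $c(\gamma+b_i\tau(\gamma))\le(\ell+b_i)/B\le T_i$. Thus $\gamma\in\Gamma_c$.

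(b) Suppose that $\gamma\in\Gamma_{1/c}$, and write $\tau=\tau(\gamma)$. Then $\gamma/\tau\ge\ell/c$, and $T_i\ge(\ell+b_i)\tau/c^2$ for all $i$. The latter gives $1/\tau\ge B/c^2$. Therefore

$$n=\frac{\varepsilon^2}{\tau^2}+\frac{k\gamma^2}{\tau^2}\ge\frac{n^*}{c^4}.$$

Choose $c>1$ with $c^{-4}>1-\eta$. Then $\Gamma_{1/c}=\emptyset$. ∎

**Remark.** The noise condition in (S) cannot simply be dropped. Take a random sign matrix with $\log p=o(n)$, and let $k=1$, $T_1=1$, $w=(\sqrt n/4,0,\dots,0)$. Then $\langle a_j,w\rangle=\pm1/4$ for all $j$, and $\max_{j>1}|\langle a_j,a_1\rangle|=o_P(1)$. So (P) and (D) hold w.h.p. at $\gamma=1/2$, although $n^*\ge(n/8)\log N$.

## 6. Proofs of Corollary 2 and Theorem 3(b)

**Corollary 2.** Put $\lambda=\sqrt{2\log p/n}=(1+o(1))\ell/\sqrt n$, and take $\gamma\in\Gamma_c$ as in Section 5.3(a). By (5) and Lemma 7, w.h.p. $\lambda\|u_I(\gamma)\|<\gamma$. Also $u_I(0)\ne0$ almost surely. Hence there is $\hat\gamma\in(0,\gamma)$, depending only on $A_I$, with $\lambda\|u_I(\hat\gamma)\|=\hat\gamma$.

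By (9), condition (P) holds at $\hat\gamma$ w.h.p. Given $A_I$, condition (D) fails at $\hat\gamma$ with probability at most $2p\bar\Phi(\sqrt{2\log p})\to0$.

Let $\hat x$ be the resulting Lasso solution, $u$ its residual, and $v=u/\|u\|$. Then $A_I^\top v=\lambda\mathbf 1$, and $|\langle a_j,v\rangle|<\lambda$ for $j\notin I$. For every $x$,

$$\|y-Ax\|+\lambda\|x\|_1\ge\langle v,y-Ax\rangle+\langle A^\top v,x\rangle=\langle v,y\rangle,$$

with equality at $\hat x$. Equality forces $x$ to vanish off $I$ and $y-Ax=tu$ for some $t\ge0$. Applying $\mathrm{Id}-P_I$ gives $t=1$, so $x=\hat x$. ∎

**Theorem 3(b).** Take $\delta=(\log p)^{-1/2}$ in part (a), so that the failure bound tends to zero. Put $r=\sqrt{\log(k/\delta)/\log p}$. We need $1+r\le2\kappa$. Since $2k/n\le1/\log p$, it suffices that

$$1-r\ge\frac1{\log p}+4r\sqrt{\frac{\log p}{n}} .$$

Note that $k/\delta\le n/\sqrt{\log p}$ and $n\ge2\log p$.

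* If $n\ge\log^3p$, the left side is at least $\log\log p/(4\log p)$ and the right side is at most $5/\log p$.
* If $n<\log^3p$, then $r\to0$, so the left side tends to $1$ and the right side to $0$.

In both cases the inequality holds for large $n$.

For optimality, let $C<2$. Take $p=2n$, $\|w\|=\bar\varepsilon$, $k=\lfloor\alpha\beta n/(2\log p)\rfloor$ and $T_i=C\gamma_0$ for all $i$. Then

$$n^*/n\to\alpha\beta+4(1-\alpha)/C^2 .$$

This limit exceeds $1$ when $\beta$ is close to $1$. Theorem 1(b) then gives $\bar\Gamma=\emptyset$ w.h.p. ∎

## 7. Proof of Theorem 4

As before we take $s=\mathbf 1$. In this section $m=n-k\ge n/2$. Write $A_I=G\Sigma_{II}^{1/2}/\sqrt n$, with $G$ standard Gaussian.

### 7.1 The probability of (D)

Put $F(t)=\mathbb P(\|t\rho+Y'\|_\infty<t)$. By Gaussian regression, given $A_I$, the vector $A_{I^c}^\top u_I(\gamma)$ has the law of $\gamma\rho+\|u_I(\gamma)\|\,Y'/\sqrt n$. In particular, equality in (D) has probability zero, and

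$$\mathbb P\big(\text{(D) at }\gamma\mid A_I\big)=F(\hat\mu(\gamma)),\qquad\hat\mu(\gamma):=\frac{\gamma\sqrt n}{\|u_I(\gamma)\|}. \tag{14}$$

This remains true when $\gamma$ is a function of $A_I$.

The range of $A_I$ is a uniformly distributed $k$-dimensional subspace. Together with (F1), this gives

$$\|(\mathrm{Id}-P_I)w\|^2=\varepsilon^2\frac mn\big(1+O_P(n^{-1/2})\big),\qquad\|d_I\|^2=\frac{n\nu}m\big(1+O_P(n^{-1/2})\big).$$

By Pythagoras' theorem, $\hat\mu(\gamma)=\mu(\gamma)(1+O_P(n^{-1/2}))$, uniformly in $\gamma>0$.

We claim that if $\delta\log(2p)\to0$, then

$$\sup_{t>0}\ \sup_{|a-1|\le\delta}|F(at)-F(t)|\to0.$$

Write $F(t)=\mathbb P(X_r<tc_r\text{ for all }r\le2N)$, where $X$ is centered Gaussian with unit variances and the $c_r$ are real numbers. Choose $\Lambda$ with $\Lambda/\sqrt{\log(2p)}\to\infty$ and $\delta\Lambda\sqrt{\log(2p)}\to0$. Clipping all thresholds to $[-\Lambda,\Lambda]$ changes the probability by at most $2N\bar\Phi(\Lambda)\to0$. The clipped thresholds for $t$ and $at$ differ by at most $2\delta\Lambda$, so (F4) proves the claim.

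Since $\log p=o(\sqrt n)$, we conclude that

$$\sup_{\gamma>0}\big|F(\hat\mu(\gamma))-F(\mu(\gamma))\big|=o_P(1). \tag{15}$$

### 7.2 The probability of (P)

We show that, under the hypotheses of part (a),

$$\mathbb P\big(\text{(P) at }\gamma\big)=\mathbb P\big(x_{0,I}-\theta\Omega s+\sigma Y>0\big)+o(1). \tag{16}$$

By rotation invariance, the law of $h$ is unchanged if we replace $w$ by $\varepsilon\zeta/\|\zeta\|$, where $\zeta$ is an independent standard Gaussian vector. Put $\tilde\varepsilon=\varepsilon\sqrt n/\|\zeta\|=\varepsilon(1+O_P(n^{-1/2}))$.

Let $v=\Omega^{1/2}s/\sqrt\nu$, a unit vector, and let the columns of $U$ be an orthonormal basis of $v^\perp$. Then $\zeta$, $g=Gv$ and $H=GU$ are independent and standard Gaussian. Write $\Sigma_{II}^{1/2}h=tv+Uz$. If $k=1$, the terms involving $U$, $H$ and $z$ are absent.

The pair $(t,z)$ minimizes $\frac1{2n}\|\tilde\varepsilon\zeta-tg-Hz\|^2+\gamma\sqrt\nu\,t$. Let $Q$ be the projection onto the orthogonal complement of the range of $H$, which has dimension $m+1$. Then

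$$t=\frac{\tilde\varepsilon\langle Qg,\zeta\rangle-n\gamma\sqrt\nu}{\|Qg\|^2},\qquad z=H^+(\tilde\varepsilon\zeta-tg).$$

*The component $t$.* The variable $Z_0=\langle Qg,\zeta\rangle/\|Qg\|$ is standard normal, and $\|Qg\|^2=m(1+O_P(n^{-1/2}))$. Also $0\le\sigma-\varepsilon/\sqrt m\le\theta\sqrt{\nu/m}\le\sigma$. Hence

$$t+\theta\sqrt\nu=\sigma Z_0+O_P\Big(\frac{\sigma+\theta\sqrt\nu}{\sqrt n}\Big)=O_P(\sigma). \tag{17}$$

*The component $z$.* The vector $\zeta'=(\varepsilon\zeta+\theta\sqrt\nu\,g)/(\sigma\sqrt m)$ is standard Gaussian and independent of $H$. We have

$$z=\sigma\sqrt m\,H^+\zeta'+(\tilde\varepsilon-\varepsilon)H^+\zeta-(t+\theta\sqrt\nu)H^+g, \tag{18}$$

and the last two scalar coefficients are $O_P(\sigma)$.

By rotation invariance and (F1), each of $H^+\zeta'$, $H^+\zeta$ and $H^+g$ has the law of $\tilde Z/\chi$, where $\tilde Z\sim\mathcal N(0,\mathrm{Id}_{k-1})$ and $\chi^2\sim\chi^2_{m+2}$ are independent. The vector $H^+\zeta'$ is a function of $(H,g,(\mathrm{Id}-Q)\zeta)$. Given these variables, $Z_0$ is standard normal, so $Z_0$ is independent of $H^+\zeta'$. On an enlarged probability space we may therefore write $H^+\zeta'=\tilde Z/\chi$ with $(\tilde Z,\chi)$ independent of $Z_0$. Then

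$$Z=Z_0v+U\tilde Z\sim\mathcal N(0,\mathrm{Id}_k),\qquad Y=\Omega^{1/2}Z\sim\mathcal N(0,\Omega).$$

*The error.* Let $q_i$ be the $i$th column of $\Omega^{1/2}$ divided by $\sqrt{\Omega_{ii}}$. It is a unit vector, and $|\langle q_i,v\rangle|\le\min(1,\omega/\sqrt\nu)$. Moreover, $\max_i|\langle q_i,U\tilde Z\rangle|=O_P(\sqrt{\log(2k)})$ and $\sqrt m/\chi=1+O_P(n^{-1/2})$. Substituting these bounds into (17) and (18) gives

$$\max_i\frac{|(h+\theta\Omega s-\sigma Y)_i|}{\sigma\sqrt{\Omega_{ii}}}
=\max_i\frac{\big|\big\langle q_i,\ (t+\theta\sqrt\nu-\sigma Z_0)v+U(z-\sigma\tilde Z)\big\rangle\big|}{\sigma}
=O_P\Big(\frac{\mu\omega+\sqrt{\log(2k)}}{\sqrt n}\Big).$$

By hypothesis this is $o_P(1/\sqrt{\log(2k)})$. So (F4) yields (16).

Finally, $\mathbb P(\gamma\in\Gamma)=\mathbb E[\mathbf 1_{\text{(P)}}F(\hat\mu(\gamma))]$ by (14). Part (a) follows from (15) and (16).

### 7.3 The whole path

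Now $\Sigma=\mathrm{Id}$, and $F$ is the distribution function of $M$.

By Lemma 7 and $\limsup k\ell^2/n<1$, there is a fixed $c>1$ such that w.h.p. $\|d_S\|^2/n\le\|d_I\|^2/n\le(c\ell)^{-2}$ for all $S\subset I$. A Gaussian union bound over $p\le2N$ terms, as in Section 3.3, shows that w.h.p.

$$\max_{j\notin I}|\langle a_j,d_I\rangle|<1\qquad\text{and}\qquad\max_{i\in I}|\langle a_i,d_{-i}\rangle|<1. \tag{19}$$

Assume (19). The function $\gamma^{-1}\max_{j\notin I}|\langle a_j,u_I(\gamma)\rangle|$ is convex in $1/\gamma$, and its value at $1/\gamma=0$ is less than $1$. So (D) holds on a half-line $(\gamma_-,\infty)$, and its non-strict form fails for $\gamma<\gamma_-$.

By (6) and (19), every $h_i$ is a strictly decreasing affine function of $\gamma$. So the positive penalties satisfying (P) form an interval $(0,\gamma_+)$, where $\gamma_+\in[0,\infty)$ depends only on $A_I$. Set $\gamma_+=0$ when the second inequality in (19) fails, and set $\mu(0)=0$.

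On the event (19), we have $\Gamma\ne\emptyset$ exactly when $\gamma_+>0$ and (D) holds at $\gamma_+$. Take $M$ independent of $A$. By (14) and (15),

$$\mathbb P(\Gamma\ne\emptyset)=\mathbb E\,F(\mu(\gamma_+))+o(1)=\mathbb P\big(M<\mu(\gamma_+)\big)+o(1). \tag{20}$$

The map $\mu$ is an increasing bijection from $(0,\infty)$ onto $(0,\sqrt{m/k})$. Since $M/\ell\to1$ in probability and $m/n\to1$, w.h.p. $M$ lies in the interval $\mathcal J=(0,\min\{2\ell,\sqrt{m/k}\})$.

For deterministic $t\in\mathcal J$, let $\gamma_t=\mu^{-1}(t)$. At this penalty, $\theta=t\sigma$ and $\sigma^2=\varepsilon^2/(m-kt^2)$. Also $t^2\log(2k)=O(\log^2p)=o(n)$. Thus (16) holds along every sequence $t\in\mathcal J$, and hence uniformly on $\mathcal J$. It gives

$$\begin{aligned}\mathbb P\big(t<\mu(\gamma_+)\big)&=\mathbb P\big(\text{(P) at }\gamma_t\big)+o(1)\\
&=\mathbb P\big(\sigma(t+Z_i)<T_i\text{ for all }i\le k\big)+o(1)\\
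&=\mathbb P\Big(k(1+t^2)+\varepsilon^2\max_{i\le k}\frac{(t+Z_i)_+^2}{T_i^2}<n\Big)+o(1).\end{aligned}$$

Integrating over the law of $M$ and using (20) proves (3). ∎
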